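\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Prob{\mathbb P}
\def\Exp{\mathbb E}
\def\CV{\mathcal V}
\def\CP{\mathcal P}
\def\CS{\mathcal S}

\begin{document}

\title{Random subgroups in commensurable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20P05; secondary 20F65, 20F67, 20E26, 60B15.}

\keywords{random subgroups, generic free basis property, subgroups of finite index, residually finite groups, asymptotic density}


\begin{abstract}
A finitely generated group has the generic free basis property if, for every choice of generators and every $k$, almost all $k$-tuples of words freely generate a free subgroup. Gilman, Miasnikov and Osin asked whether a group inherits this property from a subgroup of finite index. We show that it does not, and that the property does not descend to subgroups of finite index either. More precisely, we construct a finitely generated residually finite group $G$ with subgroups $G>H>K$, each of index $2$ in the previous one, such that $H$ has the generic free basis property, while all elements of $G\smallsetminus H$ have finite order. The group $K$ has a generating set for which almost all $k$-tuples of words are free bases, for every $k$, but after one more generator is added almost all words represent elements of finite order.
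\end{abstract}

\maketitle

\section{Introduction}
\label{se:intro}

This paper is concerned with subgroups generated by random words, and with the way they change when the ambient group is replaced by a commensurable one. We prove that freeness of random subgroups is preserved neither by extensions of index $2$ nor by passing to subgroups of index $2$, even among residually finite groups. The first of these statements solves a problem of Gilman, Miasnikov and Osin \cite{GMO}.

The study of random objects in infinite groups goes back to Gromov \cite{Gro} and to Arzhantseva and Olshanskii \cite{AO}. One of its recurring conclusions is that a random subgroup is free. This is known for non-abelian free groups \cite{AO,Jit}, pure braid groups and non-abelian partially commutative groups \cite{MU}, non-elementary hyperbolic groups \cite{GMO}, linear groups that are not virtually solvable \cite{Aoun}, and groups with a non-elementary action on a hyperbolic space \cite{TT}. For acylindrically hyperbolic groups Maher and Sisto \cite{MS} also described how a random subgroup sits in the ambient group. The subject has a practical side, since Myasnikov and Ushakov \cite{MU} used freeness of random subgroups to explain the success of certain attacks on group-based cryptosystems.

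On the negative side, the result closest to ours is due to Goffer, Greenfeld and Olshanskii \cite{GGO}. They constructed a group in which a random element satisfies a fixed law $x^n=1$ with limit probability $1$ for one random walk, and has infinite order with limit probability $1$ for another. Their theorem deals with single elements and with two specially chosen walks. For the problem considered here one has to control subgroups of all ranks for all generating sets at once. Let us also mention that another generation property, invariable generation, is known not to pass to subgroups of finite index \cite{GL,Min}.

\subsection{Generic sets of words}
\label{subsec:generic}

An {\em alphabet} in a group $G$ is a non-empty finite set $A$ together with a map $A\to G$, not necessarily injective. We say that $A$ generates the subgroup generated by its image. Let $W=W(A)$ be the set of all words, reduced or not, in the letters $A\cup A^{-1}$, and let $W_n$ be the set of words $w$ of length $|w|\le n$. For a set $M\subseteq W^k$ of $k$-tuples put
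$$
\rho_n(M)=\frac{|M\cap W_n^k|}{|W_n^k|}.
$$
The set $M$ is {\em generic} if $\rho_n(M)\to1$, and {\em negligible} if $\rho_n(M)\to 0$.

A {\em random word of length $n$} is a word chosen uniformly among the words of length exactly $n$. Its image in $G$ is the position at time $n$ of a symmetric random walk. All entries of a uniformly chosen tuple from $W_n^k$ have length at least $n/2$ with probability tending to $1$, and once their lengths are given the entries are independent random words. Consequently, $M$ is generic provided that a tuple of independent random words of lengths $n_1,\ldots,n_k\in[n/2,n]$ belongs to $M$ with probability tending to $1$ as $n\to\infty$, uniformly in the lengths. We use this remark without further mention.

\subsection{Random subgroups}
\label{subsec:subgroups}

Denote by $FB(G,A,k)$ the set of tuples from $W(A)^k$ whose images in $G$ freely generate a free group of rank $k$. Following \cite{MU,GMO}, a finitely generated group $G$ has the {\em generic free basis property} if $FB(G,A,k)$ is generic for every alphabet $A$ generating $G$ and every $k\ge1$.

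A tuple that is a free basis in a quotient of $G$ is a free basis in $G$, so the property lifts from quotients. This is how it was established for pure braid groups in \cite{MU}, where the case of the full braid groups was left as a question. The general problem was then posed in \cite[Problem 7.1]{GMO}.

\medskip\noindent
{\bf Problem.} {\em Suppose that a subgroup of finite index in a finitely generated group $G$ has the generic free basis property. Must $G$ have it too?}

\subsection{Survey of results}
\label{subsec:survey}

The main result is Theorem~\ref{th:main}. It provides a finitely generated residually finite group $G$ and subgroups
$$
G>H>K,\qquad |G:H|=|H:K|=2,
$$
of which only the middle one has the generic free basis property. In $G$ the property fails for every alphabet and every $k$, because $G\smallsetminus H$ consists of elements of finite order. Thus the answer to the problem is negative. In $K$ the outcome depends on the generators as strongly as it can. There are generating sets $Z\subset Y$ of $K$, differing by one element, such that $FB(K,Z,k)$ is generic and $FB(K,Y,k)$ is negligible for every $k$. Our groups are not finitely presented, and we do not know the answer for finitely presented groups.

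In Section~\ref{sec:quotients} we deal with one subgroup at a time. Given an almost malnormal quasiconvex subgroup $S$ of a virtually special hyperbolic group, we construct a residually finite quotient in which $S$ survives and nearly all other elements have finite order (Proposition~\ref{pr:tower}). Producing torsion by killing high powers one after another is the method of Gromov and Olshanskii \cite{Gro,Ol}. We borrow from Olshanskii and Osin \cite{OO} the idea of keeping a growing finite quotient along the way. The individual steps rest on the Dehn filling theorems of Osin and Wise.

Section~\ref{sec:random} shows that random words over $Y$ are not conjugate into the subgroups that have to stay free (Proposition~\ref{pr:skew}). The two kinds of elements are told apart by the ratio of their stable lengths in two word metrics, a quantity of the same type as the generic stretching factors of \cite{KKS}. A periodic wreath product makes the gap between the ratios uniform over all the hyperbolic groups that we use.

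In Section~\ref{sec:main} the group $G$ is assembled as a subdirect product. Each factor is responsible for the freeness of finitely many tuples. The factors are quotients of hyperbolic groups converging to a periodic group, and this keeps the orders of any given element bounded.

\section{Quotients of hyperbolic groups}
\label{sec:quotients}

\subsection{Preliminaries}
\label{subsec:prelim}

Throughout the paper we keep the same notation for an element and for its images in quotient groups. An element is {\em conjugate into} a subgroup if one of its conjugates lies in that subgroup. A finite family $\CP=\{P_1,\ldots,P_r\}$ of subgroups of a group $\Delta$ is {\em almost malnormal} if $P_i\cap gP_jg^{-1}$ is finite unless $i=j$ and $g\in P_i$. In a hyperbolic group, an element $u$ of infinite order lies in a unique maximal virtually cyclic subgroup $E(u)$, which is quasiconvex and almost malnormal.

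A hyperbolic group is hyperbolic relative to a finite family of subgroups if and only if this family is almost malnormal and consists of quasiconvex subgroups; see \cite[Theorem 7.11]{Bow} and \cite[Proposition 2.36, Lemma 5.4]{Os1}. An infinite group that is hyperbolic relative to a finite family of proper subgroups contains an element of infinite order which is not conjugate into any of them \cite[Corollary 4.5]{Os2}.

Denote by $\CV$ the class of hyperbolic groups that are virtually compact special in the sense of \cite{HW}. It contains the finitely generated virtually free groups. It is closed under quotients by finite normal subgroups, since compact special groups are torsion-free. Groups in $\CV$ are residually finite, and every non-elementary group in $\CV$ has a subgroup of finite index that maps onto the free group $F_2$; see \cite[Corollary 1.2]{Agol}.

We need two theorems on Dehn fillings. In both of them $N_j$ is a normal subgroup of $P_j$, and $\bar\Delta$ is the quotient of $\Delta$ by the normal closure of $N_1\cup\ldots\cup N_r$.

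\begin{theorem}[{Osin \cite[Theorem 1.1]{Os3}}]
\label{th:osin}
Let $\Delta$ be hyperbolic relative to $\{P_1,\ldots,P_r\}$. There is a finite set $B\subseteq\Delta\smallsetminus\{1\}$ such that, whenever all $N_j$ are disjoint from $B$, the groups $P_j/N_j$ embed naturally in $\bar\Delta$ and $\bar\Delta$ is hyperbolic relative to them.
\end{theorem}

\begin{theorem}[{Wise \cite[Chapter 12]{Wise}, see also \cite{AGM}}]
\label{th:wise}
Let $\Delta\in\CV$ and let $\{P_1,\ldots,P_r\}$ be an almost malnormal family of quasiconvex subgroups. There are subgroups $\dot P_j\le P_j$ of finite index such that $\bar\Delta\in\CV$ whenever each $N_j$ is a subgroup of finite index in $\dot P_j$.
\end{theorem}

The next statement is a special case of the results of Maher and Sisto.

\begin{theorem}[\cite{MS}]
\label{th:MS}
Let $\Delta$ be a non-elementary hyperbolic group without non-trivial finite normal subgroups, and let $A$ be an alphabet generating a subgroup of finite index in $\Delta$. With probability tending to $1$ as $\min n_j\to\infty$, independent random words of lengths $n_1,\ldots,n_k$ freely generate a free subgroup which is quasiconvex and almost malnormal in $\Delta$.
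\end{theorem}

Let us explain how this follows from \cite{MS}. The main theorem of \cite[Section 2]{MS}, applied to the action of $\Delta$ on its Cayley graph, says that the words freely generate a quasi-isometrically embedded and geometrically separated subgroup. Such a subgroup is quasiconvex and almost malnormal. The hypothesis of that theorem is that $\langle A\rangle$ is non-elementary and contains an element $u$ of infinite order with $E(u)=\langle u\rangle$. By the case $k=1$ of \cite[Theorem 1]{MS}, the position of a lazy simple random walk on $\Delta$ is such an element with probability tending to $1$. This position lies in $\langle A\rangle$ with probability tending to $1/|\Delta:\langle A\rangle|$, so the hypothesis holds.

\begin{lemma}
\label{le:family}
Let $\CP$ be an almost malnormal family of subgroups of a hyperbolic group, and let $u$ be an element of infinite order which is not conjugate into any member of $\CP$. Then $\CP\cup\{E(u)\}$ is almost malnormal.
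\end{lemma}

\begin{proof}
Suppose that $P\cap gE(u)g^{-1}$ is infinite for some $P\in\CP$. Then $P$ contains a non-trivial power of $v=gug^{-1}$. This power lies in $P\cap vPv^{-1}$, so $v\in P$, a contradiction.
\end{proof}

\subsection{Torsion away from a subgroup}
\label{subsec:torsion}

We first make finitely many elements periodic.

\begin{lemma}
\label{le:filling}
Let $\Delta\in\CV$, let $S$ be an almost malnormal quasiconvex subgroup of $\Delta$, possibly trivial, and let $\pi$ be a homomorphism from $\Delta$ to a periodic group. Let $U\subseteq\Delta$ be a finite set in which no element of infinite order is conjugate into $S$. Then $\Delta$ has a quotient $\bar\Delta\in\CV$ such that:
\begin{enumerate}
\item[1)] $\pi$ factors through $\bar\Delta$;
\item[2)] $S$ embeds in $\bar\Delta$ as an almost malnormal quasiconvex subgroup;
\item[3)] all elements of $U$ have finite order in $\bar\Delta$.
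\end{enumerate}
\end{lemma}

\begin{proof}
Applying Lemma~\ref{le:family} repeatedly we obtain an almost malnormal family $\{S,P_1,\ldots,P_r\}$, with $P_j=E(u_j)$ for some $u_j\in U$, such that every element of infinite order in $U$ is conjugate into some $P_j$. Let $B$ be given by Theorem~\ref{th:osin} for this family, and let $\dot P_j$ be given by Theorem~\ref{th:wise} for the family $\{P_1,\ldots,P_r\}$.

Each $P_j$ has a normal infinite cyclic subgroup $\langle z_j\rangle$. For a suitable $N\ge1$ the subgroup $N_j=\langle z_j^N\rangle$ misses $B$ and lies in $\dot P_j\cap\ker\pi$ for every $j$. Let $\bar\Delta$ be the corresponding quotient. It belongs to $\CV$ by Theorem~\ref{th:wise}, and 1) and 3) are clear. Theorem~\ref{th:osin}, with the trivial normal subgroup chosen in $S$, shows that $S$ embeds in $\bar\Delta$ as a member of a family relative to which $\bar\Delta$ is hyperbolic. This gives 2).
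\end{proof}

For a finite quotient $R$ of $\Delta$ denote by $c(R,S)$ the proportion of elements of $R$ that are conjugate into the image of $S$. If $\Delta\to R$ factors through another finite quotient $R'$, then $c(R',S)\le c(R,S)$.

\begin{lemma}
\label{le:small}
Let $S$ be an infinite proper almost malnormal quasiconvex subgroup of a group $\Delta\in\CV$. For every $\eta>0$ there is a finite quotient $R$ of $\Delta$ with $c(R,S)<\eta$.
\end{lemma}

\begin{proof}
The assumptions force $S$ to have infinite index, so $\Delta$ is not virtually cyclic. Using twice the result of \cite{Os2} quoted above, together with Lemma~\ref{le:family}, we find elements $u,v$ of infinite order such that $\{S,E(u),E(v)\}$ is almost malnormal. Let $B$ be given by Theorem~\ref{th:osin} for this family, and $\dot S$ by Theorem~\ref{th:wise} for $\{S\}$. Since $S$ is residually finite, it has a normal subgroup of finite index which lies in $\dot S$ and misses $B$. The quotient $\bar\Delta$ by the normal closure of this subgroup belongs to $\CV$, and the image $\bar S$ of $S$ in it is finite. The groups $E(u)$ and $E(v)$ embed in $\bar\Delta$ and have finite intersection there. Hence $\bar\Delta$ is non-elementary, and some normal subgroup $D$ of finite index in $\bar\Delta$ maps onto $F_2$.

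Fix $q\ge7$ and an epimorphism from $D$ to the alternating group $\mathrm{Alt}(q)$. Let $R$ be the quotient of $\bar\Delta$ by the intersection of all conjugates of the kernel. Then $R$ is finite and has a normal subgroup $\mathrm{Alt}(q)^l$ with $l\ge1$. Let $\alpha$ be the automorphism of this subgroup induced by an element of $R$. It permutes the simple factors. If the first factor lies in a cycle of length $m$, then $\alpha^m$ acts on this factor as conjugation by a permutation of degree $q$. If this permutation has $f$ fixed points, its centralizer in the symmetric group has order at least
$$
\max(f,1)\cdot\max(q-f,1)\ge q-1 .
$$
So $\alpha^m$ fixes at least $(q-1)/2$ elements $x$ of the first factor, and the products $x\,\alpha(x)\cdots\alpha^{m-1}(x)$ are distinct fixed points of $\alpha$.

Thus every conjugacy class of $R$ has at most $2|R|/(q-1)$ elements, and $c(R,S)\le 2|\bar S|/(q-1)$. As $\bar S$ does not depend on $q$, the lemma follows.
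\end{proof}

\begin{proposition}
\label{pr:tower}
Let $S$ be an infinite almost malnormal quasiconvex subgroup of a group $\Delta\in\CV$. Let $R_0$ be a finite quotient of $\Delta$ in which the image of $S$ is proper, and let $U\subseteq\Delta$ be a finite set of elements that are not conjugate into $S$. Then there are finite quotients
$$
\Delta\to\cdots\to R_2\to R_1\to R_0
$$
with $c(R_j,S)\to0$ such that the image $\Delta_S$ of $\Delta$ in $\prod_jR_j$ has the following properties:
\begin{enumerate}
\item[1)] $S$ embeds in $\Delta_S$;
\item[2)] all elements of $U$ have finite order in $\Delta_S$;
\item[3)] if the image of $g\in\Delta$ in some $R_j$ is not conjugate into the image of $S$, then $g$ has finite order in $\Delta_S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\Delta=\{g_1,g_2,\ldots\}$. Along with the $R_j$ we construct epimorphisms $\Delta\to\Lambda_0\to\Lambda_1\to\cdots$ such that $\Lambda_j\in\CV$, the map $\Delta\to R_j$ factors through $\Lambda_j$, and $S$ embeds in $\Lambda_j$ as an almost malnormal quasiconvex subgroup. The group $\Lambda_0$ is given by Lemma~\ref{le:filling} for the set $U$ and the map $\Delta\to R_0$.

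Suppose that $\Lambda_{j-1}$ and $R_{j-1}$ are defined. The subgroup $S$ is proper in $\Lambda_{j-1}$, as one sees in $R_0$. By Lemma~\ref{le:small} and residual finiteness, the map $\Lambda_{j-1}\to R_{j-1}$ factors through a finite quotient $R_j$ such that $c(R_j,S)<1/j$ and those of $g_1,\ldots,g_j$ that lie in $S\smallsetminus\{1\}$ are non-trivial in $R_j$. Let $U_j$ consist of those of $g_1,\ldots,g_j$ whose images in $R_j$ are not conjugate into the image of $S$. They are not conjugate into $S$ in $\Lambda_{j-1}$ either. We obtain $\Lambda_j$ by applying Lemma~\ref{le:filling} to $\Lambda_{j-1}$, the set $U_j$, and the map $\Lambda_{j-1}\to R_j$.

Property 1) holds by the choice of the $R_j$. Every map $\Delta\to R_i$ factors through every $\Lambda_j$, hence so does $\Delta\to\Delta_S$. This gives 2). It also gives 3), because an element $g$ as in 3) belongs to $U_j$ for all large $j$.
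\end{proof}

\section{Random words in hyperbolic groups}
\label{sec:random}

\subsection{A periodic wreath product}
\label{subsec:wreath}

Fix an infinite periodic group $Q$ with a finite generating set $q_1,\ldots,q_r$, for instance a Golod group \cite{Golod}. All groups below are quotients of the virtually free group
$$
\Gamma=\langle\sigma\mid\sigma^4\rangle\ast F(q_1,\ldots,q_r,b).
$$
Let $\varepsilon:\Gamma\to\Z/4\Z$ send $\sigma$ to $1$ and the other generators to $0$, and put $t=\sigma^2$. If $\varepsilon$ factors through a quotient $\Delta$ of $\Gamma$, we write
$$
H(\Delta)=\{g\in\Delta\mid\varepsilon(g)\in\{0,2\}\},\qquad K(\Delta)=\{g\in\Delta\mid\varepsilon(g)=0\}.
$$
These subgroups are normal, and $H(\Delta)=K(\Delta)\rtimes\langle t\rangle$. The group $K(\Delta)$ is generated by each of the alphabets
$$
Z=\{\sigma^jx\sigma^{-j}\mid 0\le j\le3,\ x\in\{q_1,\ldots,q_r,b\}\},\qquad Y=Z\cup\{b^L\},
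$$
where the integer $L\ge2$ is chosen as follows.

Map $K(\Gamma)$ to $Q$ by killing $\sigma$ and $b$. Random words over $Y$ then give a symmetric random walk on $Q$, whose law does not depend on $L$. By the theorem of Varopoulos (see \cite[Theorem 3.24]{Woess}), such a walk is recurrent only on a group that is finite, virtually $\Z$, or virtually $\Z^2$. So the probability $\kappa$ that our walk is away from the identity at all positive times is non-zero. We fix $L\ge 3|Y|/\kappa^2$. From now on $y_n$ stands for a random word of length $n$ over $Y$.

Consider the restricted wreath product
$$
T=(\Z/2L\Z)\wr(Q\times\langle\sigma\rangle).
$$
Its elements are pairs $(f,x)$, where $x\in Q\times\langle\sigma\rangle$ and $f$ is a finitely supported function from $Q\times\langle\sigma\rangle$ to $\Z/2L\Z$. The group $T$ is infinite and periodic. All its non-trivial conjugacy classes are infinite, so it has no non-trivial finite normal subgroups. Let $\theta:\Gamma\to T$ be the epimorphism that sends $q_i$ and $\sigma$ to the corresponding elements of the top group, and $b$ to the function equal to $1$ at the identity and to $0$ elsewhere. Clearly $\varepsilon$ factors through $\theta$.

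For $(f,x)\in K(T)$ put
$$
\lambda(f,x)=\sum_{z\in Q}\|f(z)\|,
$$
where $\|\cdot\|$ is the distance to $0$ in the cycle $\Z/2L\Z$. Notice that the sum runs over only one of the four cosets of $Q$. Since $x\in Q$, we have $\lambda(gh)\le\lambda(g)+\lambda(h)$ and $\lambda(g^{-1})=\lambda(g)$ on $K(T)$. The function $\theta(tb^Lt)$ is supported at $t\notin Q$, and therefore
\begin{equation}
\label{eq:lambda}
\lambda(\theta(tyt))\le1\qquad\text{for all } y\in Y.
\end{equation}

\begin{lemma}
\label{le:lamps}
$\Exp\,\lambda(\theta(y_n))\ge3n$ for all $n$.
\end{lemma}

\begin{proof}
Let $x_s\in Q$ be the image of the prefix of $y_n$ of length $s$. Call a time $s\in\{1,\ldots,n\}$ {\em isolated} if the $s$-th letter is $b^{\pm L}$ and $x_{s'}\ne x_s$ for all $s'\notin\{s-1,s\}$. The $s$-th letter, the letters before it, and the letters after it are independent, and the walk on $Q$ is symmetric. Hence $s$ is isolated with probability at least $\kappa^2/|Y|$.

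Let $\theta(y_n)=(f,x_n)$. The $s'$-th letter can contribute to the value of $f$ at a point $z\in Q$ only if $x_{s'-1}=x_{s'}=z$. So $\|f(x_s)\|=L$ for every isolated $s$, and different isolated times give different points $x_s$. The expectation is thus at least $nL\kappa^2/|Y|\ge3n$.
\end{proof}

\subsection{Stable lengths of random words}
\label{subsec:stable}

\begin{definition}
A quotient $\Delta$ of $\Gamma$ is {\em intermediate} if $\Delta\in\CV$, the map $\theta$ factors through $\Delta$, and $\Delta$ has no non-trivial finite normal subgroups. An alphabet $A$ is {\em admissible} for $\Delta$ if it generates $H(\Delta)$, or if $A=Z$.
\end{definition}

In this subsection $\Delta$ is a fixed intermediate group. It is non-elementary, because it maps onto the infinite periodic group $T$. Let $|\cdot|_Y$ be the word length on $K(\Delta)$ with respect to $Y$. Define a pseudometric on $H(\Delta)$ by
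$$
d(gt^i,ht^j)=|g^{-1}h|_Y\qquad(g,h\in K(\Delta)).
$$
It is invariant under left multiplication by $K(\Delta)$. As $K(\Delta)$ is hyperbolic, there is $\delta\ge0$ such that the Gromov products for $d$ satisfy
\begin{equation}
\label{eq:hyp}
(x\mid z)_o\ge\min\{(x\mid y)_o,(y\mid z)_o\}-\delta .
\end{equation}
For $h\in H(\Delta)$ and $e\in\{0,1\}$ put $\ell_e(h)=d(t^e,t^eh)$. Then
\begin{equation}
\label{eq:step}
d(g,gh)=\ell_e(h)\qquad\text{for all } g\in K(\Delta)t^e .
\end{equation}
For $h\in K(\Delta)$ we have $\ell_0(h)=|h|_Y$ and $\ell_1(h)=|tht|_Y$, so the {\em stable lengths}
$$
\tau_e(h)=\lim_{j\to\infty}\ell_e(h^j)/j
$$
exist. Conjugation by an element of $K(\Delta)$ preserves both of them, and conjugation by $t$ interchanges them. We call an element $h\in K(\Delta)$ {\em skew} if $\tau_1(h)>2\tau_0(h)$.

\begin{lemma}
\label{le:drift}
The following limits hold in probability.
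\begin{enumerate}
\item[1)] If $w_n$ is a random word of length $n$ over an admissible alphabet $A$, then $\ell_0(w_n)/n$ and $\ell_1(w_n)/n$ converge to the same constant $a>0$.
\item[2)] The ratio $\ell_1(y_n)/n$ converges to a constant $a'\ge3$.
\end{enumerate}
\end{lemma}

\begin{proof}
We view the words $w_n$, and likewise the words $y_n$, as prefixes of one infinite random word. The functions $\ell_0$ and $\ell_1$ are subadditive on $K(\Delta)$. So for the alphabets $Y$ and $Z$ the limits exist almost surely and in mean, and are constant, by Kingman's subadditive ergodic theorem. By (\ref{eq:lambda}) we have $\ell_1(h)\ge\lambda(\theta(h))$ on $K(\Delta)$, and 2) follows from Lemma~\ref{le:lamps}. For $A=Z$ the two limits agree because $tZt=Z$.

Suppose now that $A$ generates $H(\Delta)$. Let $0=\nu_0<\nu_1<\ldots$ be the times $n$ at which $w_n\in K(\Delta)$. The subwords between consecutive times $\nu_j$ are independent and identically distributed, and their length has finite mean. By (\ref{eq:step}), appending one letter moves a point a bounded distance. Kingman's theorem and the law of large numbers now show that almost surely $\ell_0(w_{\nu_j})/\nu_j$ converges to a constant $a$ and $\nu_{j+1}/\nu_j\to1$. Hence $\ell_0(w_n)/n\to a$ almost surely.

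Some letter $x\in A$ lies outside $K(\Delta)$. Conditioning on the event that the first letter is $x$, we see that $\ell_0(xw_n)/n\to a$ almost surely. By (\ref{eq:step}) we have $\ell_1(w_n)=d(x,xw_n)$, and this differs from $\ell_0(xw_n)$ by at most $d(1,x)$. So $\ell_1(w_n)/n\to a$ as well.

It remains to see that $a>0$ in both cases. The group $\langle A\rangle$ is non-amenable. By Kesten's theorem (see \cite{Woess}) there is $\beta<1$ such that $w_n$ takes any given value with probability at most $\beta^n$. At most $2(2|Y|+1)^{cn}$ elements $h$ satisfy $\ell_0(h)\le cn$. So $\Prob(\ell_0(w_n)\le cn)\to0$ for small $c>0$.
\end{proof}

The next lemma is the usual estimate for broken geodesics.

\begin{lemma}
\label{le:broken}
Let $C\ge0$, and let $x_0,\ldots,x_m\in H(\Delta)$ satisfy $d(x_{i-1},x_i)>2C+2\delta$ for $1\le i\le m$ and $(x_{i-1}\mid x_{i+1})_{x_i}\le C$ for $1\le i<m$. Then
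$$
d(x_0,x_m)\ge\sum_{i=1}^m\bigl(d(x_{i-1},x_i)-2C-2\delta\bigr).
$$
\end{lemma}

\begin{proof}
It is enough to show that $(x_0\mid x_{i+1})_{x_i}\le C+\delta$ for $0\le i<m$. This is clear for $i=0$. If it holds for $i-1$, then
$$
(x_{i-1}\mid x_0)_{x_i}=d(x_{i-1},x_i)-(x_0\mid x_i)_{x_{i-1}}>C+\delta .
$$
Since $(x_{i-1}\mid x_{i+1})_{x_i}\le C$, inequality (\ref{eq:hyp}) gives the claim for $i$.
\end{proof}

\begin{definition}
Let $N\ge1$. A tuple of words is {\em $N$-good} in $\Delta$ if it freely generates a free, quasiconvex and almost malnormal subgroup $S$ of $\Delta$, and every non-trivial $h\in K(\Delta)$ which is conjugate into $S$ in $\Delta$ satisfies $|h|_Y\ge N$ and is not skew.
\end{definition}

\begin{proposition}
\label{pr:skew}
Let $\Delta$ be an intermediate group. Then:
\begin{enumerate}
\item[1)] for every admissible alphabet $A$ and all $k,N\ge1$, the $N$-good tuples form a generic subset of $W(A)^k$;
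\item[2)] the word $y_n$ is skew in $\Delta$ with probability tending to $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
1) Let $w_1,\ldots,w_k$ be independent random words over $A$ with lengths in $[n/2,n]$, and let $S$ be the subgroup of $\Delta$ that they generate. Write $w_j=u_jv_j$ with $|u_j|=\lfloor|w_j|/2\rfloor$, and call the $4k$ random words $u_j^{\pm1}$, $v_j^{\pm1}$ {\em pieces}. For large $n$ every piece has length at least $n/5$. Call two pieces $p,p'$ {\em unrelated} if they come from different members of the list $u_1,v_1,\ldots,u_k,v_k$. In this case $pp'$ is a random word of length $|p|+|p'|$.

Let $a$ be as in Lemma~\ref{le:drift} and put $\eta=a/1000$. With probability tending to $1$ we have
\begin{equation}
\label{eq:pieces}
\bigl|\ell_e(p)-a|p|\bigr|\le\eta n,\qquad\bigl|\ell_e(pp')-a(|p|+|p'|)\bigr|\le\eta n
\end{equation}
for $e=0,1$, all pieces $p$, and all unrelated pairs $p,p'$. Assume that (\ref{eq:pieces}) holds and that $2\delta\le\eta n$.

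Let $s$ be a non-empty reduced word in the symbols $w_j^{\pm1}$. Written out, it is a product $p_1\cdots p_m$ of pieces in which consecutive pieces are unrelated. Put $|s|=\sum|p_i|$ and $x_i=t^ep_1\cdots p_i$. By (\ref{eq:step}) and (\ref{eq:pieces}),
$$
\bigl|d(x_{i-1},x_i)-a|p_i|\bigr|\le\eta n,\qquad (x_{i-1}\mid x_{i+1})_{x_i}\le2\eta n .
$$
Note that $6\eta n\le a|p_i|/10$. Lemma~\ref{le:broken} with $C=2\eta n$ and the triangle inequality give
$$
0.9\,a|s|\le\ell_e(s)\le1.1\,a|s|\qquad(e=0,1).
$$
If $s$ is cyclically reduced and represents an element of $K(\Delta)$, we may apply this to all powers of $s$ and obtain
\begin{equation}
\label{eq:stable}
0.9\,a|s|\le\tau_e(s)\le1.1\,a|s|\qquad(e=0,1).
\end{equation}
Here $|s|\ge n/2$. Conjugation by an element of $H(\Delta)$ can only interchange $\tau_0$ and $\tau_1$. Consequently, every non-trivial $h\in K(\Delta)$ which is conjugate into $S$ by an element of $H(\Delta)$ satisfies
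\begin{equation}
\label{eq:balanced}
|h|_Y\ge\tau_0(h)\ge0.45\,an,\qquad\tau_1(h)\le\tfrac{11}{9}\tau_0(h).
\end{equation}

The alphabet $\sigma A\sigma^{-1}$ is also admissible, and $\sigma S\sigma^{-1}$ is generated by independent random words over it. So with probability tending to $1$ the same conclusion holds for $\sigma S\sigma^{-1}$. Since $\Delta=H(\Delta)\cup H(\Delta)\sigma$, the inequalities (\ref{eq:balanced}) then hold for all non-trivial $h\in K(\Delta)$ conjugate into $S$ in $\Delta$. Together with Theorem~\ref{th:MS} this proves 1).

2) Repeat the computation with $k=1$, $w_1=y_n$, $e=1$, and $a'$ in place of $a$. Now all pieces lie in $K(\Delta)$, so all the points $x_i$ lie in $K(\Delta)t$. Hence (\ref{eq:pieces}) is needed only for $e=1$, where it is provided by part 2) of Lemma~\ref{le:drift}. As in (\ref{eq:stable}) we get $\tau_1(y_n)\ge0.9\,a'n\ge2.7\,n$ with probability tending to $1$. On the other hand $\tau_0(y_n)\le|y_n|_Y\le n$.
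\end{proof}

\section{Random subgroups in residually finite groups}
\label{sec:main}

We first restate Proposition~\ref{pr:tower} in terms of the words $y_n$.

\begin{lemma}
\label{le:factor}
Let $\Delta$ be an intermediate group, let $S\le H(\Delta)$ be infinite, quasiconvex and almost malnormal in $\Delta$, and let $\eta>0$. Then $\Delta$ has a residually finite quotient $\Delta_S$ such that:
\begin{enumerate}
\item[1)] $S$ embeds in $\Delta_S$;
\item[2)] every element of $\Delta\smallsetminus H(\Delta)$ has finite order in $\Delta_S$;
\item[3)] the probability that $y_n$ is not conjugate into $S$ in $\Delta$ and has infinite order in $\Delta_S$ is at most $\eta$ for every $n$, and tends to $0$ as $n\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ be a finite quotient of $\Delta$. The images of the words $y_n$ form a symmetric random walk which generates a subgroup of index at most $4$ in $R$. This walk has period at most $2$, so for large $n$ it takes each value with probability at most $9/|R|$. Hence there is a number $n(R)$ such that for all $n\ge n(R)$
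\begin{equation}
\label{eq:mixing}
\Prob(y_n\text{ is conjugate in $R$ into the image of }S)\le9\,c(R,S).
\end{equation}

By Lemma~\ref{le:small} there is a finite quotient $R_0$ of $\Delta$ with $c(R_0,S)<\eta/9$ through which $\varepsilon$ factors. Let $U$ be the set of $h\in K(\Delta)$ with $|h|_Y<n(R_0)$ that are not conjugate into $S$ in $\Delta$. Take the groups $R_j$ and $\Delta_S$ from Proposition~\ref{pr:tower}. Then $\Delta_S$ is residually finite and 1) holds. An element $g$ with $\varepsilon(g)$ odd is not conjugate into the image of $S$ in $R_0$, which gives 2).

For $n<n(R_0)$ the probability in 3) is zero, by the choice of $U$. An element of infinite order in $\Delta_S$ is conjugate into the image of $S$ in every $R_j$. So by (\ref{eq:mixing}) the probability is at most $9\,c(R_j,S)$ whenever $n\ge n(R_j)$. Taking $j=0$ we get the bound $\eta$, and taking $j$ large we get the limit $0$.
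\end{proof}

\begin{theorem}
\label{th:main}
There exist a finitely generated residually finite group $G$, normal subgroups $G>H>K$ with $|G:H|=|H:K|=2$, and finite generating sets $Z\subset Y$ of $K$ with $|Y|=|Z|+1$, such that:
\begin{enumerate}
\item[1)] $H$ has the generic free basis property;
\item[2)] every element of $G\smallsetminus H$ has finite order;
\item[3)] the set $FB(K,Z,k)$ is generic for every $k\ge1$;
\item[4)] the words over $Y$ that have finite order in $K$ form a generic set.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\Gamma=\{\gamma_1,\gamma_2,\ldots\}$. We first define intermediate groups
$$
\Gamma=\Delta_0\to\Delta_1\to\Delta_2\to\cdots
$$
such that $\gamma_i$ has finite order in $\Delta_i$. Given $\Delta_{i-1}$, apply Lemma~\ref{le:filling} with $S=1$, $U=\{\gamma_i\}$ and $\pi=\theta$. Let $\Delta_i$ be the quotient of the resulting hyperbolic group by its maximal finite normal subgroup. This subgroup lies in the kernel of $\theta$, since $T$ has no non-trivial finite normal subgroups. So $\Delta_i$ is intermediate.

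Up to renaming the letters there are only countably many alphabets in $H(\Gamma)$. List them as $A_1=Z,A_2,A_3,\ldots$. By part 2) of Proposition~\ref{pr:skew}, for each $i\ge1$ there is $N_i\ge1$ such that
\begin{equation}
\label{eq:Ni}
\Prob(y_n\text{ is not skew in }\Delta_i)\le2^{-i}\qquad\text{for all }n\ge N_i .
\end{equation}
By part 1) of the same proposition there are integers $m_1<m_2<\ldots$ with the following property.

\medskip
\noindent $(\ast)$ If $j,k\le i$, the alphabet $A_j$ is admissible for $\Delta_i$, and $n\ge m_i$, then the proportion of tuples in $W_n(A_j)^k$ that are $N_i$-good in $\Delta_i$ is at least $1-2^{-i}$.
\medskip

Let $\CS_i$ be the finite set of subgroups of $\Delta_i$ generated by the $N_i$-good tuples from $W_{m_{i+1}}(A_j)^k$, where $j,k\le i$. For $S\in\CS_i$ let $\Delta_{i,S}$ be the quotient of $\Delta_i$ given by Lemma~\ref{le:factor} with $\eta=2^{-i}/|\CS_i|$. Choose also a finite quotient $M_i$ of $\Delta_i$ in which those of $\gamma_1,\ldots,\gamma_i$ that are non-trivial in $\Delta_i$ remain non-trivial. Let $G_i$ be the image of $\Gamma$ in
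$$
M_i\times\prod_{S\in\CS_i}\Delta_{i,S}.
$$
It is a residually finite quotient of $\Delta_i$. Let $G_0$ be a finite quotient of $\Gamma$ through which $\varepsilon$ factors and in which the elements of $Y\cup Y^{-1}$ are distinct. Finally, let $G$ be the image of $\Gamma$ in $\prod_{i\ge0}G_i$, and put $H=H(G)$ and $K=K(G)$. The group $G$ is finitely generated and residually finite, the indices are as stated, and $Z\subset Y$ embed in $K$ as generating sets.

We need two observations.

\medskip
\noindent (a) {\em An element of $\Gamma$ that is trivial in $G$ is trivial in $\Delta_i$ for all large $i$.} Indeed, if $\gamma_j$ is trivial in $G$, then it is trivial in every $M_i$, and hence in $\Delta_i$ for $i\ge j$.

\medskip
\noindent (b) {\em An element of $\Gamma$ that has finite order in every $G_i$ has finite order in $G$.} Indeed, for $i\ge j$ the group $G_i$ is a quotient of $\Delta_j$. So the order of $\gamma_j$ in $G_i$ divides its order in $\Delta_j$, and only finitely many other factors remain.
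\medskip

To prove 1), take an alphabet generating $H$ and lift it to an alphabet $A_j$ in $H(\Gamma)$. The group $H(\Gamma)$ is finitely generated, and each of its generators is a product of a word over $A_j$ and an element that is trivial in $G$. By (a), the alphabet $A_j$ generates $H(\Delta_i)$ for all large $i$, so it is admissible for $\Delta_i$. Fix $k$, take $n$ large, and define $i$ by $m_i\le n<m_{i+1}$. A tuple from $W_n(A_j)^k$ that is $N_i$-good in $\Delta_i$ is a free basis of some $S\in\CS_i$. It is therefore a free basis in $\Delta_{i,S}$, which is a quotient of $G$, and hence in $G$. By $(\ast)$,
$$
\rho_n(FB(H,A_j,k))\ge1-2^{-i}.
$$
Since $i\to\infty$ with $n$, this proves 1). The same argument for $A_1=Z$, which is admissible for every $\Delta_i$, proves 3).

By Lemma~\ref{le:factor}, an element of $\Gamma\smallsetminus H(\Gamma)$ has finite order in all the groups $\Delta_{i,S}$, and so in all the groups $G_i$. Now 2) follows from (b).

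It remains to prove 4). For $i\ge1$ let $p_{i,n}$ be the probability that $y_n$ has infinite order in $G_i$. If this happens, then $y_n$ has infinite order in $\Delta_{i,S}$ for some $S\in\CS_i$. We distinguish two cases.

Case 1. In $\Delta_i$ the element $y_n$ is conjugate into some member of $\CS_i$. As it is non-trivial, the definition of an $N_i$-good tuple shows that $n\ge N_i$ and that $y_n$ is not skew in $\Delta_i$. The probability of this case is at most $2^{-i}$ for every $n$ by (\ref{eq:Ni}), and it tends to $0$ as $n\to\infty$ by Proposition~\ref{pr:skew}.

Case 2. In $\Delta_i$ the element $y_n$ is not conjugate into any member of $\CS_i$. We sum the estimates in part 3) of Lemma~\ref{le:factor} over $S\in\CS_i$. Again the probability is at most $2^{-i}$ for every $n$, and it tends to $0$ as $n\to\infty$.

Thus $p_{i,n}\le2^{1-i}$ for all $i$ and $n$, and $p_{i,n}\to0$ for each fixed $i$. By (b) and dominated convergence,
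$$
\Prob(y_n\text{ has infinite order in }G)\le\sum_{i=1}^\infty p_{i,n}\longrightarrow0\qquad(n\to\infty).
$$
This gives 4) and completes the proof.
\end{proof}

\begin{corollary}
\label{co:main}
In the class of finitely generated residually finite groups, the generic free basis property passes neither to extensions of index $2$ nor to subgroups of index $2$. Moreover, for the groups of Theorem~\ref{th:main} and every $k\ge1$:
\begin{enumerate}
\item[1)] the set $FB(G,A,k)$ is not generic for any alphabet $A$ generating $G$;
\item[2)] the set $FB(K,Z,k)$ is generic, while $FB(K,Y,k)$ is negligible.
\end{enumerate}
\end{corollary}

\begin{proof}
A tuple whose first entry has finite order is not a free basis. So 2) follows from parts 3) and 4) of the theorem.

For 1) choose a letter $x\in A$ outside $H$. For every $w\in W_{n-1}$ one of the words $w$, $wx$ lies outside $H$, so at least $|W_{n-1}|/2$ words from $W_n$ have finite order. As $|W_n|\le(2|A|+1)|W_{n-1}|$, we obtain
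$$
\rho_n(FB(G,A,k))\le1-\frac1{4|A|+2}
$$
for all $n\ge1$.
\end{proof}

Finally, we note that $G$ is not finitely presented. Otherwise observation (a) would give an epimorphism from $G$ onto some $\Delta_i$, and $G$ would have the generic free basis property by Theorem~\ref{th:MS}.

\begin{thebibliography}{99}

\bibitem{Agol} I. Agol, {\em The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. {\bf 18} (2013), 1045--1087.

\bibitem{AGM} I. Agol, D. Groves, J. F. Manning, {\em An alternate proof of Wise's malnormal special quotient theorem}, Forum Math. Pi {\bf 4} (2016), e1.

\bibitem{Aoun} R. Aoun, {\em Random subgroups of linear groups are free}, Duke Math. J. {\bf 160} (2011), 117--173.

\bibitem{AO} G. N. Arzhantseva, A. Yu. Olshanskii, {\em Genericity of the class of groups in which subgroups with a lesser number of generators are free}, Math. Notes {\bf 59} (1996), 350--355.

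\bibitem{Bow} B. H. Bowditch, {\em Relatively hyperbolic groups}, Internat. J. Algebra Comput. {\bf 22} (2012), 1250016.

\bibitem{GMO} R. Gilman, A. Miasnikov, D. Osin, {\em Exponentially generic subsets of groups}, Illinois J. Math. {\bf 54} (2010), 371--388; arXiv:1007.0552.

\bibitem{GGO} G. Goffer, B. Greenfeld, A. Yu. Olshanskii, {\em Asymptotic Burnside laws}, arXiv:2409.09630.

\bibitem{GL} G. Goffer, N. Lazarovich, {\em Invariable generation does not pass to finite index subgroups}, Groups Geom. Dyn. {\bf 16} (2022), 1267--1288.

\bibitem{Golod} E. S. Golod, {\em On nil-algebras and finitely approximable $p$-groups}, Izv. Akad. Nauk SSSR Ser. Mat. {\bf 28} (1964), 273--276.

\bibitem{Gro} M. Gromov, {\em Hyperbolic groups}, in: Essays in group theory, MSRI Publ. 8, Springer, 1987, 75--263.

\bibitem{HW} F. Haglund, D. T. Wise, {\em Special cube complexes}, Geom. Funct. Anal. {\bf 17} (2008), 1551--1620.

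\bibitem{Jit} T. Jitsukawa, {\em Malnormal subgroups of free groups}, in: Computational and statistical group theory, Contemp. Math. 298, Amer. Math. Soc., 2002, 83--95.

\bibitem{KKS} V. Kaimanovich, I. Kapovich, P. Schupp, {\em The subadditive ergodic theorem and generic stretching factors for free group automorphisms}, Israel J. Math. {\bf 157} (2007), 1--46.

\bibitem{MS} J. Maher, A. Sisto, {\em Random subgroups of acylindrically hyperbolic groups and hyperbolic embeddings}, arXiv:1701.00253; published in Int. Math. Res. Not. IMRN (2019).

\bibitem{Min} A. Minasyan, {\em Some examples of invariably generated groups}, Israel J. Math. {\bf 245} (2021), 231--257.

\bibitem{MU} A. G. Myasnikov, A. Ushakov, {\em Random subgroups and analysis of the length-based and quotient attacks}, J. Math. Cryptol. {\bf 2} (2008), 29--61.

\bibitem{Ol} A. Yu. Olshanskii, {\em On residualing homomorphisms and $G$-subgroups of hyperbolic groups}, Internat. J. Algebra Comput. {\bf 3} (1993), 365--409.

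\bibitem{OO} A. Yu. Olshanskii, D. V. Osin, {\em Large groups and their periodic quotients}, Proc. Amer. Math. Soc. {\bf 136} (2008), 753--759.

\bibitem{Os1} D. V. Osin, {\em Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems}, Mem. Amer. Math. Soc. {\bf 179} (2006), no. 843.

\bibitem{Os2} D. V. Osin, {\em Elementary subgroups of relatively hyperbolic groups and bounded generation}, Internat. J. Algebra Comput. {\bf 16} (2006), 99--118.

\bibitem{Os3} D. V. Osin, {\em Peripheral fillings of relatively hyperbolic groups}, Invent. Math. {\bf 167} (2007), 295--326.

\bibitem{TT} S. J. Taylor, G. Tiozzo, {\em Random extensions of free groups and surface groups are hyperbolic}, Int. Math. Res. Not. IMRN (2016), no. 1, 294--310.

\bibitem{Wise} D. T. Wise, {\em The structure of groups with a quasiconvex hierarchy}, Ann. of Math. Stud. 209, Princeton Univ. Press, 2021.

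\bibitem{Woess} W. Woess, {\em Random walks on infinite graphs and groups}, Cambridge Tracts in Math. 138, Cambridge Univ. Press, 2000.

\end{thebibliography}

\end{document}
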